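\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{The Algebraic Degree of Slopes with Weak Local Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the maximal algebraic degree of the slope of an $n\to d$ canonical tiling with {\em weak local rules} is $(n-d)^{\Theta(d(n-d))}$.
As a corollary, the characterization by {\em subperiods} that Bédaride and Fernique obtained for octagonal tilings fails in large codimension, in every dimension $d\geq 2$.
We also show that a slope is a coordinate projection of a slope with weak local rules if and only if it is algebraic.
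\end{abstract}

\section{Introduction}

Quasicrystals are ordered but not periodic, and their standard model is a tiling obtained by {\em cut and projection} (see \cite{BG13}).
Such a tiling digitizes a $d$-dimensional subspace of $\R^n$, called its {\em slope}.
Since atoms interact at short range, a basic problem is to find which slopes can be imposed by {\em local rules}, that is, by a list of the allowed patterns of some finite size.

\medskip
With decorated tiles the answer is known: Fernique and Sablik \cite{FS19} proved that these slopes are the computable ones.

\medskip
Without decorations, Le \cite{Le97} proved that the slope must be algebraic.
Many works have looked for the further constraints that it must satisfy (see, {\em e.g.}, \cite{Bur88,Kat95,Lev88,Soc90}).
Bédaride and Fernique \cite{BF15b,BF17} solved the octagonal case $n=4$, $d=2$.
There, an irrational slope has weak local rules if and only if it is determined by its {\em subperiods}, which are particular rational linear relations between its Grassmann coordinates.
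Such a slope is quadratic.
They left open the maximal degree for general $n$ and $d$, and put forward the value $\lfloor n/d\rfloor$ under the hypothesis that their characterization extends.

To our knowledge, every slope so far proved to have weak local rules is singled out by linear relations of this sort, and the homological criterion of Kalugin and Katz \cite{KK19} is also linear.
Non-linear relations, given by {\em coincidences}, are used in \cite{BF20}.
However, they only characterize a slope among the exact digitizations of subspaces that lie in no rational hyperplane.

\medskip
We first outline the notions involved (Section~\ref{sec:settings} has the formal definitions).
An $n\to d$ tiling is a tiling of $\R^d$ by parallelotopes with $n$ edge directions; it lifts to a surface in $\R^n$.
A slope $E$ has {\em weak local rules} if, for some $r$, every tiling whose patterns of size $r$ occur in the digitizations of $E$ lifts within a fixed distance of a translate of $E$.
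The {\em degree} of $E$ is the degree of its field of definition.
Let $D(n,d)$ be the largest degree of a totally irrational slope with weak local rules.
Our main result gives $\log D(n,d)$ up to an absolute constant factor:

\begin{theorem}\label{th:main}
There is $\varepsilon>0$ such that, for every dimension $d\geq 2$ and every codimension $c=n-d\geq 4$,
$$
c^{\,\varepsilon dc}\leq D(n,d)\leq c^{\,4dc}.
$$
\end{theorem}

For rhombus tilings of the plane, the maximal degree is thus $n^{\Theta(n)}$.
Linear relations cannot produce such degrees:

\begin{corollary}\label{cor:linear}
For every $d\geq 2$ and every large enough $n$, some totally irrational slope with weak local rules is a non-isolated solution of the system of all the rational linear relations between its Grassmann coordinates.
In particular, it is not determined by its subperiods.
\end{corollary}

\noindent For subperiods we also give an explicit example:

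\begin{theorem}\label{th:example}
There is a totally irrational plane of $\R^{29}$ which has weak local rules and lies on a curve of planes that all have its subperiods.
\end{theorem}

The same method yields a converse to Le's theorem.
A {\em shadow} of a slope is its projection on a subset of the coordinates.
On tilings, taking a shadow amounts to collapsing the edges of some directions.

\begin{theorem}\label{th:shadow}
A slope of dimension $d\geq 2$ is a shadow of a slope with weak local rules if and only if it is algebraic.
\end{theorem}

Extra edge directions thus give exactly the algebraic slopes, just as decorations give exactly the computable ones.
These results do not characterize the slopes which themselves have weak local rules.
We have optimized neither $\varepsilon$ nor the number $29$.

\medskip
The paper has the following structure.
Section~\ref{sec:settings} fixes the settings and replaces tilings by more convenient objects, {\em pseudoplanes}.
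Section~\ref{sec:upper} proves the upper bound.
Section~\ref{sec:graphs} associates a plane with a labelled graph and shows that local rules enforce equations along the cycles of this graph (Proposition~\ref{prop:graph}).
This is the core of the paper.
Section~\ref{sec:example} deduces Theorem~\ref{th:example}.
Section~\ref{sec:products} shows that $O(k)$ edge directions enforce any number of equations on products of $k$ parameters.
Section~\ref{sec:higher} passes to any dimension and proves Theorems~\ref{th:main} and~\ref{th:shadow}.

\section{Settings}
\label{sec:settings}

Let $n>d\geq 2$ and $c=n-d$.
We use the sup norm and write $x_I$ for the projection of $x$ on a set $I$ of coordinates.

A {\bf slope} is a $d$-dimensional linear subspace $E$ of $\R^n$ whose Grassmann coordinates are all non-zero.
It can be written
$$
E=\{(p,Mp)~|~p\in\R^d\}
$$
for a unique $c\times d$ matrix $M$.
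Up to sign, its Grassmann coordinates are the minors of $M$ of all sizes, the empty one included.
The {\bf degree} of $E$ is the degree over $\Q$ of the field generated by the entries of $M$, and $E$ is {\bf algebraic} if this degree is finite.
It is {\bf totally irrational} if it contains no rational line and lies in no rational hyperplane.

For each set $J$ of $d+1$ coordinates, a linear form $\ell_J$ in these coordinates vanishes on $E$.
Its coefficients are, up to sign, Grassmann coordinates, so they are non-zero.
A {\bf subperiod} is a non-zero vector $g\in\Z^J$ with $\ell_J(g)=0$.
A slope is {\bf determined by its subperiods} if only finitely many slopes have all of them.

\medskip
Fix $n$ vectors of $\R^d$ whose $d\times d$ determinants have the signs of the Grassmann coordinates of $E$, for instance the basis vectors and the rows of $M$.
A {\bf tile} of type $I$, with $|I|=d$, is a translate of the parallelotope spanned by the vectors indexed by $I$.
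A {\bf tiling} is a face-to-face tiling of $\R^d$ by tiles.
Its {\bf lift} is the union of unit $d$-faces of $\R^n$ obtained by sending edges of the $i$-th direction to translates of the basis vector $\vec e_i$.
We place its vertices in $(\Z+\frac12)^n$.
A lift is the graph of a Lipschitz map over $\R^d$, with a constant that depends only on the tiles.

A translate $F$ of $E$ is {\bf regular} if none of its points has $d+1$ integer coordinates.
It then defines a {\bf canonical tiling} \cite{dB81,GR86}, as follows.
Each $x\in F$ with $x_I\in\Z^I$ gives one tile of type $I$, whose lift is centered at the point with coordinates $x_i$ for $i\in I$ and $\lfloor x_k\rfloor+\frac12$ for $k\notin I$.
The lift $S(F)$ of this tiling lies within distance $\frac12$ of $F$.
An {\bf $r$-map} of a tiling is the set of its tiles that meet some ball of diameter $r$.

\begin{definition}[weak local rules]\label{def:rules}
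A tiling {\em satisfies the $r$-rules} of $E$ if each of its $r$-maps occurs in the canonical tiling of a regular translate of $E$.
The slope $E$ has {\em weak local rules} if there are $r$ and $C$ such that the lift of every such tiling lies within distance $C$ of a translate of $E$.
\end{definition}

If $E$ lies in no rational hyperplane, all these canonical tilings have the same patterns, and this is the definition of \cite{Lev88,BF17}.
Otherwise it is more demanding than the version in which one translate is fixed.
By Le's theorem, Theorem~\ref{th:shadow} holds for both versions.

\medskip
A tiling which satisfies the rules tells, for each integer point of each shadow in $\R^{d+1}$, on which side of the surface this point lies.
We keep only this information.

\begin{definition}[pseudoplane]\label{def:pseudo}
Let $R\geq 1$.
A point $y\in\Z^J$, with $|J|=d+1$, is {\em seen} from $w\in\R^n$ if $|y_i-w_i|\leq R$ for at least $d$ indices $i\in J$.
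An {\em $R$-pseudoplane} of $E$ is a set $W\subset\R^n$ such that
\begin{itemize}
\item[(P1)] $W$ projects onto $\R^I$ for every set $I$ of $d$ coordinates;
\item[(P2)] for every $J$ and $y\in\Z^J$, the numbers $\ell_J(y-w)$, for the points $w\in W$ from which $y$ is seen, are all positive or all negative.
\end{itemize}
The slope $E$ is {\em rigid} if there are $R$ and $C$ such that each of its $R$-pseudoplanes lies within distance $C$ of a translate of $E$.
\end{definition}

Let $\sigma_J(y)$ be the sign given by (P2).
If $g\in\Z^J$ is a subperiod and $|g|\leq R$, then $y$ and $y+g$ are seen from a common point by (P1), so that
\begin{equation}\label{eq:period}
\sigma_J(y+g)=\sigma_J(y).
\end{equation}

\begin{proposition}\label{prop:rigid}
A rigid slope has weak local rules.
\end{proposition}

\begin{proof}
Fix $R$ and let $\rho$ be large.
Let $S$ be the lift of a tiling which satisfies the $r$-rules.
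For $r$ large enough, each $x\in S$ has a regular translate $F_x$ of $E$ such that $S$ and $S(F_x)$ coincide in the ball $B(x,\rho)$.
Below, $K$ denotes constants which depend only on $E$ and the tiles.
Choose $K_0\geq 1$ such that $B(x,K_0)$ contains the point of $F_x$ which agrees with $x$ on any $d$ given coordinates, and set
$$
W=\bigcup_{x\in S}F_x\cap B(x,K_0).
$$
Every point of $S$ is within distance $\frac12$ of $W$, so it suffices to show that $W$ is an $R$-pseudoplane.

The tiles of type $I$ of $S(F_x)$ project onto a tiling of $\R^I$ by unit cubes, and those which project near $x_I$ are near $x$.
The projection of $S$ on $\R^I$ thus contains the unit ball around each of its points.
It is therefore onto, which gives (P1).

Let $y$ be seen from $w\in F_x\cap B(x,K_0)$ and from $w'\in F_{x'}\cap B(x',K_0)$.
By regularity, $\ell_J(y-w)$ and $\ell_J(y-w')$ are non-zero.
Assume that their signs differ.
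Let $\delta$ be the distance from $w-w'$ to $E$.
Join $x$ to $x'$ by a path in $S$ of length at most $K|x-x'|$ and cut it into pieces of length at most $\rho$.
This gives
$$
\delta\leq K(1+|w-w'|/\rho).
$$
Since their signs differ, both $\ell_J(y-w)$ and $\ell_J(y-w')$ are at most $K\delta$ in absolute value.
Since $y$ is seen from both points, $|y-w_J|$ and $|y-w'_J|$ are then at most $K(R+\delta)$.
Hence $|w-w'|\leq K(R+\delta)$, and so $|w-w'|\leq KR$ for $\rho$ large.
Take $I\subset J$ of size $d$.
The tile of type $I$ of $S(F_x)$ centered above $y_I$ lies within distance $KR$ of $x$ and of $x'$.
For $\rho$ large it thus belongs to $S$, and then to $S(F_{x'})$.
But this tile determines the sign of $\ell_J(y-w)$, and likewise that of $\ell_J(y-w')$.
This contradiction proves (P2).
\end{proof}

We shall often use the theorem of Besicovitch \cite{Bes40}: the finite products $\prod p^{e_p}$ over primes $p$, with $e_p\in\Q\cap[0,1)$, are linearly independent over $\Q$.

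\section{Upper bound}
\label{sec:upper}

In this section, we bound the degree of any slope with weak local rules.
The argument makes quantitative the proofs of algebraicity in \cite{Le97,BF20}.
It uses a standard fact of real algebraic geometry (see \cite{BPR06}), whose short proof we include.

\begin{lemma}\label{lem:isolated}
An isolated real solution of a system of rational polynomial equations of degree at most $\delta$ in $N$ unknowns generates a number field of degree at most $(2\delta+1)^N$.
\end{lemma}

\begin{proof}
Let $x^*$ be this solution.
It is an isolated zero of a sum of squares $Q$ of degree at most $2\delta$.
As $\eta\to0^+$, the minimizers of $Q+\eta\sum x_i^{2\delta+2}$ on a small closed ball around $x^*$ tend to $x^*$.
They eventually satisfy
$$
x_i^{2\delta+1}=-\frac{\partial_iQ}{(2\delta+2)\eta},\qquad 1\leq i\leq N.
$$
These relations lower the total degree.
The quotient of $\Q[\eta^{-1}][x]$ by them is thus generated, as a $\Q[\eta^{-1}]$-module, by the $(2\delta+1)^N$ monomials with exponents at most $2\delta$.
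By the Cayley-Hamilton theorem, any rational linear form $u(x)$ is a root of a monic polynomial of degree $(2\delta+1)^N$ over $\Q[\eta^{-1}]$.
Multiply it by the least power of $\eta$ which clears the denominators and let $\eta\to0$.
We get a non-zero rational polynomial of degree at most $(2\delta+1)^N$ which vanishes at $u(x^*)$.
The coordinates of $x^*$ are thus algebraic, and we conclude by taking for $u(x^*)$ a primitive element.
\end{proof}

\begin{proposition}\label{prop:upper}
A slope with weak local rules has degree at most $(2c^2+2c+1)^{dc}$.
\end{proposition}

\begin{proof}
Write the translates of $E$ as $F=E+w$, with $w=(0,s)$ and $s\in\R^c$.
The lifted tile of type $I$ and center $z$ belongs to $S(F)$ if and only if the numbers $\ell_{I\cup\{k\}}(z\pm\frac12\vec e_k-w)$, for $k\notin I$, have prescribed signs.
Regular translates are dense.
Hence a given pattern occurs in some canonical tiling if and only if a finite system of strict affine inequalities in $s$ has a solution.
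The matrix of this system has $c+1$ columns, and its entries are rational polynomials of degree at most $c$ in the entries of $M$.

Solvability depends only on the signs of the minors of this matrix.
Indeed, after adding the inequality $1>0$, the system has no solution if and only if its rows satisfy a non-trivial relation with non-negative coefficients (Gordan's theorem).
The coefficients of a relation with minimal support are proportional to signed minors.

Let $r$ be as in Definition~\ref{def:rules}.
Tilings have finitely many $r$-maps up to translation, and these give finitely many minors, of degree at most $c(c+1)$ in $M$.
Let $M'$ be close to $M$ and cancel those minors which vanish at $M$.
All the minors then have the same signs at $M'$ as at $M$.
The canonical tilings defined by $M'$ thus satisfy the $r$-rules of $E$, which forces $M'=M$.
Lemma~\ref{lem:isolated} applies with $N=dc$ and $\delta=c(c+1)$.
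\end{proof}

\section{Planes defined by graphs}
\label{sec:graphs}

In this section, $d=2$.
We build planes whose local rules enforce equations of high degree.

The idea is as follows.
Three subperiods among four coordinates force a three-dimensional shadow to be an exact digital plane, although they do not fix its slope.
We attach such a shadow to each edge of a graph.
The shadows along a cycle are linearly dependent, and they may satisfy a coincidence in the sense of \cite{BF15a,BF20}.
If the coincidence breaks, a small simplex of forbidden sign patterns opens.
Being exact planes, the shadows cannot bend to avoid it.

\medskip
A {\bf labelled graph} is a finite connected graph with a root $0$, whose vertices carry distinct real labels $\tau_i$, with $\tau_0=0$.
Each edge $e=(i,j)$ is oriented.
It is either {\bf additive}, with {\bf value} $\theta_e=\tau_j-\tau_i$, or {\bf multiplicative}, with value $\theta_e=\tau_j/\tau_i$.
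The edges at the root are additive and leave the root.
Choose an integer $\mu_e\geq 2$ for each edge and define
$$
v_\infty=(0,1),\qquad v_i=(1,\tau_i),\qquad
v_e=\begin{cases}\theta_e\,(1,\tau_i+\mu_e)&\text{if $e=(i,j)$ is additive,}\\ \theta_e\,(1,\mu_e\tau_i)&\text{if $e=(i,j)$ is multiplicative.}\end{cases}
$$
The $\mu_e$ are chosen so that these vectors are pairwise non-collinear, which excludes finitely many values for each edge in turn.
Let $E(\tau)$ be the plane formed by the points $x_\infty=v_\infty\cdot p$, $x_i=v_i\cdot p$, $x_e=v_e\cdot p$, for $p\in\R^2$.
Its codimension is the number of vertices plus the number of edges, minus one.
Its matrix $M$ has for rows the vectors other than $v_0$ and $v_\infty$.

A {\bf cycle} is a simple closed path $0,i_1,\ldots,i_q,0$, where orientations are ignored.
Its {\bf weights} are defined by $\omega_1=1$ and
$$
\omega_{l+1}=\omega_l\qquad\text{or}\qquad\omega_{l+1}\tau_{i_{l+1}}=\omega_l\tau_{i_l},
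$$
according to whether the edge between $i_l$ and $i_{l+1}$ is additive or multiplicative.
For labels $\tau'$ close to $\tau$, with $\tau'_0=0$, we keep the same $\mu_e$ and put a prime on the quantities computed from $\tau'$.
The constants in $O(\cdot)$ depend neither on $R$ nor on the pseudoplane.

\begin{proposition}\label{prop:graph}
For $R$ large enough, each $R$-pseudoplane of $E(\tau)$ lies within distance $O(1)$ of a translate of a plane $E(\tau')$, where $\tau'=\tau+O(1/R)$ and
\begin{enumerate}
\item[(i)] $\theta'_e=\theta_e$ for each edge whose value is rational or quadratic;
\item[(ii)] for each cycle such that $1,\tau'_{i_1},\ldots,\tau'_{i_q}$ are linearly independent over $\Q$, and for all integers $a_l$, $b_l$,
$$
\sum_{l=1}^q\omega_l(a_l+b_l\tau_{i_l})=0\quad\Longrightarrow\quad\sum_{l=1}^q\omega'_l(a_l+b_l\tau'_{i_l})=0.
$$
\end{enumerate}
\end{proposition}

In particular, $E(\tau)$ is rigid as soon as (i) and (ii) force $\tau'=\tau$ near $\tau$.
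The proof relies on a lemma about a single edge $e=(i,j)$, which we state now and prove afterwards.
Write $\theta=\theta_e$ and $\mu=\mu_e$, and set
$$
(a,b,z)=\begin{cases}(i,\infty,x_\infty)&\text{if $e$ is additive,}\\(0,i,x_i-x_0)&\text{if $e$ is multiplicative.}\end{cases}
$$
In both cases, $x_j-x_a=\theta z$ and $x_e=\theta(x_a+\mu z)$ on $E(\tau)$.
Define three forms $L_s=Y_s-\theta X_s$ by
$$
\begin{array}{lll}
X_1=z,& Y_1=x_j-x_a,&\text{in the coordinates }a,b,j;\\
X_2=x_a,& Y_2=x_e-\mu(x_j-x_a),&\text{in the coordinates }a,j,e;\\
X_3=x_a+\mu z,& Y_3=x_e,&\text{in the coordinates }a,b,e.
\end{array}
$$
They vanish on $E(\tau)$, so each is a multiple of some $\ell_J$.
Moreover, $L_3=\mu L_1+L_2$.

\begin{lemma}\label{lem:edge}
For $R$ large enough and any $R$-pseudoplane $W$ of $E(\tau)$, there are real numbers $\theta'=\theta+O(1/R)$, $\phi_1$ and $\phi_2$ such that the forms $L'_s=Y_s-\theta'X_s$ satisfy:
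\begin{enumerate}
\item $L'_s(w)=\phi_s+O(1)$ for $w\in W$ and $s=1,2$;
\item if $y\in\Z^{\{a,b,j\}}$ is seen from $w\in W$ and $L'_1(y)\neq\phi_1$, then $L_1(y-w)$ has the sign of $L'_1(y)-\phi_1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Let $W$ be an $R$-pseudoplane and apply Lemma~\ref{lem:edge} to each edge.

\medskip
{\bf Planarity.}
Fix a spanning tree, and let $\tau'$ be the labelling whose values on the tree edges are the numbers $\theta'$ given by the lemma.
Then $\tau'=\tau+O(1/R)$.
Set
$$
h_i=x_i-x_0-\tau_ix_\infty,\qquad h'_i=x_i-x_0-\tau'_ix_\infty.
$$
For an edge $(i,j)$, the form $L'_1$ is
$$
h'_j-h'_i+(\tau'_j-\tau'_i-\theta')x_\infty\qquad\text{or}\qquad h'_j-\theta'h'_i+(\tau'_j-\theta'\tau'_i)x_\infty,
$$
according to its type.
On tree edges the last term vanishes.
Starting from $h'_0=0$, we deduce that each $h'_i$ has oscillation $O(1)$ on $W$.
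Since $x_\infty$ is unbounded on $W$, the last term vanishes on the other edges too.
So each $\theta'$ is the value of its edge for $\tau'$.
The forms $h'_i$ and the forms $L'_2$ of the edges are a triangular system of equations for $E(\tau')$.
Hence $W$ lies within distance $O(1)$ of a translate of $E(\tau')$.

\medskip
{\bf Quadratic values.}
For an edge $e=(i,j)$, a fourth form vanishes on $E(\tau)$:
$$
L_4=x_e-\theta x_j-\theta(\mu-\theta)x_\infty\quad\text{or}\quad L_4=(\theta-1)x_e-(\mu-1)\theta x_j-\theta(\theta-\mu)x_i,
$$
according to its type.
In both cases the three coefficients, seen as polynomials in $\theta$, are a basis of the rational polynomials of degree at most $2$.
If $\theta$ is rational or quadratic, there are thus a non-zero rational multiple $\chi$ of its minimal polynomial and an integer vector $g$ with $L_4(g)=\chi(\theta)=0$ and $L'_4(g)=\chi(\theta')$.
For $N\in\Z$, take $w\in W$ which agrees with $Ng$ on the two coordinates of $L_4$ other than $e$.
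Then $L_4(Ng-w)$ has the same sign as
$$
L'_4(Ng-w)=N\chi(\theta')-L'_4(w).
$$
By (\ref{eq:period}), this sign does not depend on $N$.
Since $L'_4$ is bounded on $W$, we get $\chi(\theta')=0$.
For $R$ large, this means $\theta'=\theta$.

\medskip
{\bf Cycles.}
There are finitely many cycles, and the integer relations of each form a finitely generated group.
It thus suffices to treat one relation $(a_l,b_l)_l$ of one cycle.
With $i_0=i_{q+1}=0$, set
$$
\Phi_l=\omega_{l+1}h_{i_{l+1}}-\omega_lh_{i_l},\qquad 0\leq l\leq q,
$$
where the terms in $h_0$ are zero, and define $\Phi'_l$ likewise.
Both families sum to zero.
By the definition of the weights, $\Phi_l$ is a non-zero multiple of the form $L_1$ of the corresponding edge.
Likewise $\Phi'_l$ is a multiple of $L'_1$, by a nearby factor.
Lemma~\ref{lem:edge} thus gives numbers $\psi_l$ such that $\Phi'_l-\psi_l=O(1)$ on $W$, and such that $\Phi_l(y-w)$ has the sign of $\Phi'_l(y)-\psi_l$ whenever $y$ is seen from $w$ and this sign is non-zero.
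In particular, $\sum\psi_l=O(1)$.

Define integer vectors by $\lambda_q=0$ and $\lambda_{l-1}=\lambda_l+a_l\vec e_{i_l}-b_l\vec e_\infty$.
Summation by parts gives
$$
\sum_{l=0}^q\Phi_l(\lambda_l)=\sum_{l=1}^q\omega_l(a_l+b_l\tau_{i_l})=0,
\qquad
\sum_{l=0}^q\Phi'_l(\lambda_l)=\sum_{l=1}^q\omega'_l(a_l+b_l\tau'_{i_l}).
$$
We claim that $\Delta=\sum\Phi'_l(\lambda_l)-\sum\psi_l$ is zero.
The same claim for the trivial relation then gives $\sum\psi_l=0$, and (ii) follows.

Note that $\Delta=O(1)$, and assume $\Delta\neq0$.
The linear map which sends $(h'_{i_1},\ldots,h'_{i_q})$ to $(\Phi'_0,\ldots,\Phi'_q)$ is an isomorphism from $\R^q$ onto the hyperplane of vectors with zero sum, and its inverse has norm $O(1)$.
By Kronecker's theorem and the independence hypothesis, the vectors $(h'_{i_l}(y))_l$, $y\in\Z^n$, are dense in $\R^q$.
There is thus $y\in\Z^n$ such that, for every $l$,
$$
\left|\Phi'_l(y+\lambda_l)-\psi_l-\frac{\Delta}{q+1}\right|<\frac{|\Delta|}{q+1}.
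$$
Take $w\in W$ with $w_0=y_0$ and $w_\infty=y_\infty$.
Each $\Phi'_l(y-w)$ is $O(1)$, hence so is each $y_{i_l}-w_{i_l}=h'_{i_l}(y-w)$.
For $R$ large, $y+\lambda_l$ is therefore seen from $w$ in the coordinates of $\Phi_l$.
The $q+1$ numbers $\Phi_l(y+\lambda_l-w)$ thus all have the sign of $\Delta$.
But their sum is $\sum\Phi_l(\lambda_l)=0$, a contradiction.
\end{proof}

That three subperiods enforce planarity is due to Bédaride and Fernique \cite{BF15b}, after Levitov \cite{Lev88} and Katz \cite{Kat95}.
Lemma~\ref{lem:edge} adds that the shadow is an exact plane.
Equation (\ref{eq:sturm}) below is the axiom of the {\em Sturmian lattices} classified by Akiyama, Hamada and Ito \cite{AHI25}; we prove directly the little that we need.

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
{\bf Thresholds.}
Let $s\in\{1,2,3\}$, $w\in W$ and $m\in\Z$, with $|X_s(w)-m|\leq R/2$.
For each $k\in\Z$, some integer point $y$ with $X_s(y)=m$ and $Y_s(y)=k$ is seen from $w$ in the coordinates of $L_s$.
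Indeed, choose the first two of these coordinates close to $w$ with $X_s(y)=m$, then adjust the third, which does not appear in $X_s$ and has coefficient $1$ in $Y_s$.
We have
$$
L_s(y-w)=k-\theta m-L_s(w).
$$
Two integer points with the same $X_s$ and $Y_s$ differ by a multiple of a fixed subperiod.
By (\ref{eq:period}), the sign of this number thus depends only on $(m,k)$.
Hence the integer
\begin{equation}\label{eq:threshold}
f_s(m)=\lfloor\theta m+L_s(w)\rfloor
\end{equation}
does not depend on $w$, and the sign is positive if and only if $k>f_s(m)$.

\medskip
{\bf A functional equation.}
Set $F_1=f_1$, and $F_s(m)=\lfloor f_s(\mu m)/\mu\rfloor$ for $s=2,3$.
Given integers $m$ and $m'$, (P1) yields $w\in W$ with $X_1(w)=m$ and $X_2(w)=\mu m'$, so that $X_3(w)=\mu(m+m')$.
With $\xi=\theta m+L_1(w)$ and $\eta=\theta m'+L_2(w)/\mu$, we get $F_1(m)=\lfloor\xi\rfloor$, $F_2(m')=\lfloor\eta\rfloor$ and $F_3(m+m')=\lfloor\xi+\eta\rfloor$.
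Therefore
\begin{equation}\label{eq:sturm}
F_3(m+m')-F_1(m)-F_2(m')\in\{0,1\}.
\end{equation}
Taking $m=0$ or $m'=0$ shows that the $F_s$ differ by bounded functions, so that $F_1$ is additive up to a bounded error.
By Hyers' theorem \cite{Hye41}, there is $\theta'$ such that the three functions $g_s(m)=F_s(m)-\theta'm$ are bounded.
They also satisfy (\ref{eq:sturm}).
Any two of $m$, $m'$ and $m+m'$ can be chosen freely, so their oscillations $o_s=\sup g_s-\inf g_s$ satisfy
$$
o_1+o_2\leq o_3+1,\qquad o_1+o_3\leq o_2+1,\qquad o_2+o_3\leq o_1+1.
$$
Adding these inequalities in pairs gives $o_s\leq1$.

\medskip
{\bf Conclusion.}
Apply (\ref{eq:threshold}) to $m=0$ and $m=\lfloor R/2\rfloor$ with the same $w$.
Together with $o_1\leq1$, this gives $\theta'=\theta+O(1/R)$.
Set $\phi_1=\sup g_1$ and $\phi_2=\mu\sup g_2$.
For $w\in W$, let $m$ be the integer nearest to $X_1(w)$.
By (\ref{eq:threshold}),
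$$
L'_1(w)=L_1(w)+(\theta-\theta')X_1(w)=f_1(m)-\theta'm+O(1)=\phi_1+O(1).
$$
The same computation applies to $L'_2$, with the multiple of $\mu$ nearest to $X_2(w)$.
Last, let $X_1(y)=m$ and $Y_1(y)=k$.
If $k-\theta'm>\phi_1$, then $k>f_1(m)$.
If $k-\theta'm<\phi_1$, then $k<f_1(m)+1$ because $o_1\leq1$, so $k\leq f_1(m)$.
This is the second assertion.
\end{proof}

\noindent We shall check total irrationality with the following criterion.

\begin{lemma}\label{lem:generic}
Assume that each of these two families is linearly independent over $\Q$:
\begin{enumerate}
\item[(a)] $1$, the non-zero labels, and $\tau_i\theta_e$ for the additive edges $e=(i,j)$ with $i\neq0$;
\item[(b)] $1$ and the values of the other edges.
\end{enumerate}
Then $E(\tau)$ lies in no rational hyperplane.
If the graph has an edge at the root, as it does unless it is a single vertex, $E(\tau)$ is totally irrational.
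\end{lemma}

\begin{proof}
Take a rational linear relation between the vectors $v_\infty$, $v_i$, $v_e$.
The second entry of $v_e$ is $\tau_i\theta_e+\mu_e(\tau_j-\tau_i)$ or $\mu_e\tau_j$.
By (a), the second entries show that the additive edges not at the root have coefficient zero.
By (b), the first entries show the same for the other edges.
By (a) again, the remaining coefficients vanish.

Now let $e=(0,j)$, so that $\tau_j$ is irrational, and let $p\in\Q^2$.
If $v_j\cdot p=p_1+\tau_jp_2$ and $v_e\cdot p=\tau_j(p_1+\mu_ep_2)$ are both rational, then $p=0$.
So $E(\tau)$ contains no rational line.
\end{proof}

\section{A plane not determined by its subperiods}
\label{sec:example}

In this section, we prove Theorem~\ref{th:example}.
The independence hypothesis in Proposition~\ref{prop:graph} concerns the unknown labels $\tau'$.
We therefore provide two cycles, such that it holds for at least one of them.
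From now on, vertices are named by their labels.

\begin{proof}[Proof of Theorem~\ref{th:example}]
Let $\Sigma=\sqrt7+\sqrt{11}+\sqrt{13}+\sqrt{17}$ and $u=\sqrt6\,\Sigma$.
The graph has ten vertices: the root, $u$, $u+\sqrt{30}$, and seven {\em constants} which form the path
$$
\sqrt2\to\sqrt3\to\sqrt7\to\sqrt5\to\sqrt{11}\to\sqrt{13}\to\sqrt{17}.
$$
The first edge of this path is multiplicative, and all the other edges of the graph are additive.
The root is joined to the nine other vertices.
The three last edges are
$$
\sqrt2\to u,\qquad\sqrt2\to u+\sqrt{30},\qquad u\to u+\sqrt{30}.
$$
There are $18$ edges, so $n=29$.
The non-zero labels and $1$ are linearly independent over $\Q$, so we can take $2,\ldots,19$ for the $\mu_e$.

\medskip
{\bf Total irrationality.}
Up to an invertible rational change, family (a) of Lemma~\ref{lem:generic} consists of $1$, the constants and
$$
\sqrt6\,\Sigma,\ \sqrt3\,\Sigma,\ \sqrt5\,\Sigma,\ \sqrt{30},\ \sqrt{15},\ \sqrt{21},\ \sqrt{35},\ \sqrt{55},\ \sqrt{143},\ \sqrt{221}.
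$$
The first three are the only ones which involve, respectively, $\sqrt{102}$, $\sqrt{51}$ and $\sqrt{85}$, so this family is independent.
Family (b) consists of $1$, the constants, $u$, $u+\sqrt{30}$ and $\sqrt{3/2}$, and is independent too.

\medskip
{\bf Local rules.}
Let $\tau'$ be given by Proposition~\ref{prop:graph}.
By (i), the constants are unchanged and the two other labels become $u'$ and $u'+\sqrt{30}$.
Since $\sqrt{30}$ is not in the rational span of $1$ and the constants, one of these two labels is outside this span.
Consider the cycle which goes from the root to the corresponding vertex, follows the path of constants, and returns to the root.
It satisfies the hypothesis of (ii).
Its weights are $1$, $1$, and then $\omega=\sqrt6/3$ from $\sqrt3$ on, for both $\tau$ and $\tau'$.
So one of the relations
$$
u=3\omega\Sigma,\qquad u+\sqrt{30}=3\omega(\Sigma+\sqrt5)
$$
still holds with $u'$ in place of $u$.
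Either gives $u'=u$.
The plane is thus rigid, and has weak local rules by Proposition~\ref{prop:rigid}.

\medskip
{\bf Subperiods.}
Replace $u$ by a variable $X$, which gives a curve of planes.
The vectors which depend on $X$ are affine in $X$, with coefficients in $K=\Q(\sqrt2,\sqrt3,\sqrt5)$.
Each other vector is defined over $K$ extended by at most two of the four terms of $\Sigma$, and a vector which involves $\sqrt7$ involves no other term.

A subperiod is a rational linear relation between the three determinants formed from three vectors.
It is thus a polynomial equation in $X$, satisfied by $u$, over the field $K'$ generated by $K$ and the terms of $\Sigma$ involved.
If exactly one of the three vectors depends on $X$, this equation has degree at most $1$.
At most three terms are then involved, so $u$ has degree at least $2$ over $K'$.
If several vectors depend on $X$, the equation has degree at most $2$.
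At most two terms are then involved, so $u$ has degree at least $4$ over $K'$.
In every case the equation holds for all $X$.
\end{proof}

\section{Products}
\label{sec:products}

In this section, we build a graph of size $O(k)$ whose cycles compute all the products of $k$ parameters.
Each parameter appears on two parallel branches.
We shall see that, whatever $\tau'$ is, the branches can be chosen so that the independence hypothesis holds.

Let $t_1,\ldots,t_k$ be non-zero real numbers.
Take square roots of distinct primes, called {\bf constants} and denoted by $\gamma_0$, $\gamma_j$, $\alpha_{js}$, $\beta_{js}$, for $1\leq j\leq k$ and $s=1,2$.
Set
$$
u_{js}=t_j\,\alpha_{js}\beta_{js}/\gamma_j.
$$
The {\bf chain} of $t_1,\ldots,t_k$ has for vertices the root, the constants and the $u_{js}$.
The root is joined to each constant.
The other edges are
$$
\begin{array}{llll}
\text{additive:}&\gamma_{j-1}\to\gamma_j,&\gamma_{j-1}\to\alpha_{js},&\beta_{js}\to u_{js};\\
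\text{multiplicative:}&\alpha_{js}\to u_{js},&\beta_{js}\to\gamma_j,&u_{j1}\to u_{j2}.
\end{array}
$$
It has $7k+2$ vertices and $15k+1$ edges, hence codimension $22k+2$.

\begin{lemma}\label{lem:chain}
Consider a labelled graph which contains this chain, and let $\tau'$ be given by Proposition~\ref{prop:graph}.
Then the constants are unchanged, and $u'_{js}=t'_j\alpha_{js}\beta_{js}/\gamma_j$ for some $t'_j=t_j+O(1/R)$.
Moreover, for every $S\subset\{1,\ldots,k\}$,
$$
\prod_{j\in S}t_j\in\Q\quad\Longrightarrow\quad\prod_{j\in S}t'_j=\prod_{j\in S}t_j.
$$
\end{lemma}

\begin{proof}
The constants and the ratios $\rho_j=u_{j2}/u_{j1}=\alpha_{j2}\beta_{j2}/(\alpha_{j1}\beta_{j1})$ are quadratic values of edges, so the first assertion follows from (i).

\medskip
{\bf Choice of branches.}
Let $U$ be the rational span of $1$ and the constants.
We claim that there are $s(1),\ldots,s(k)$ such that the $u'_{j\,s(j)}$ are linearly independent in the $\Q$-vector space $\R/U$.
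By Rado's theorem \cite{Rad42}, it suffices to show that for every set $T$ of indices, the $u'_{j1},u'_{j2}$ with $j\in T$ span a subspace of $\R/U$ of dimension at least $|T|$.

Assume that this dimension is $N<|T|$.
Let $\xi\in\R^N$ represent a basis, and write $u'_{j1}\equiv a_j\cdot\xi$ and $u'_{j2}\equiv b_j\cdot\xi$ modulo $U$, with $a_j,b_j\in\Q^N$.
The vectors $y_j=b_j-\rho_ja_j$ are linearly dependent.
So one of them, say $y_j$, is a combination of the others with coefficients in $K(\rho_j)$, where $K$ is the field generated by the $\rho_l$, $l\neq j$.
The other $y_l$ belong to $K^N$, and $(1,\rho_j)$ is a basis of $K(\rho_j)$ over $K$.
Hence $a_j$ and $b_j$ are both combinations of the $y_l$, $l\neq j$, with coefficients in $K$.
Since $y_l\cdot\xi\in U+\rho_lU$, both $u'_{j1}$ and $u'_{j2}$ lie in the $K$-span of $U$.

Every element of this span is a rational combination of square roots of squarefree integers, each divisible by at most one of the four primes which occur in $\rho_j$.
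Multiplication by $\rho_j$ turns these into integers divisible by at least three of the four.
Since $u'_{j2}=\rho_ju'_{j1}$, Besicovitch's theorem gives $u'_{j1}=0$.
This is false for $R$ large, which proves the claim.

\medskip
{\bf The cycle.}
Let $S$ be non-empty.
Go from the root to $\gamma_0$, then to $\gamma_1,\ldots,\gamma_k$, and back to the root.
Pass from $\gamma_{j-1}$ to $\gamma_j$ directly if $j\notin S$, and through $\alpha_{js}$, $u_{js}$, $\beta_{js}$ with $s=s(j)$ if $j\in S$.
By the claim, this cycle satisfies the hypothesis of (ii).
The $j$-th branch multiplies the weight by $\alpha_{js}\beta_{js}/(u_{js}\gamma_j)=1/t_j$.
The first weight is thus $1$ and the last one is $1/\prod_{j\in S}t_j$, and likewise for $\tau'$.
If the product is rational, these two weights satisfy an integer relation, which is preserved by (ii).
\end{proof}

\section{Large degrees and shadows}
\label{sec:higher}

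In this section, we prove the remaining results.
We first need a way to assemble rigid planes into a rigid slope of any dimension.

\begin{lemma}\label{lem:glue}
Rigidity is preserved when rows of $M$ are multiplied by positive integers.
Moreover, a slope is rigid if, for each row $M_k$ of its matrix, $\R^d$ is spanned by subspaces of the two following kinds:
\begin{enumerate}
\item lines $\R g$, with $g\in\Z^d$ and $M_k\cdot g\in\Z$;
\item planes $\R\vec e_a+\R\vec e_b$ such that the columns $a$, $b$ of some set of rows, which includes $M_k$, form the matrix of a rigid plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be a diagonal $n\times n$ matrix of positive integers, all at most $\lambda$.
If $W$ is a $\lambda R$-pseudoplane of $\Lambda E$, then $\Lambda^{-1}W$ is an $R$-pseudoplane of $E$.
This gives the first assertion.

For the second one, let $W$ be an $R$-pseudoplane, with $R$ large.
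Let $p(w)$ denote the first $d$ coordinates of $w$, and set $h(w)=w_{d+k}-M_k\cdot p(w)$.
We must bound the oscillation of $h$ on $W$, uniformly in $W$.
By (P1), any two points of $W$ are joined by at most $d$ moves in $W$, each of which changes $p$ by a vector in one of the given subspaces.
It thus suffices to treat one move, from $w$ to $w'$.

For a line $\R g$, there are $y\in\Z^d$ and $N\in\Z$ such that $p(w)$ and $p(w')$ are within distance $R$ of $y$ and $y+Ng$ respectively.
The vector $(g,M_k\cdot g)$ is a subperiod.
By (\ref{eq:period}), for every $m\in\Z$, the numbers $m-M_k\cdot y-h(w)$ and $m-M_k\cdot y-h(w')$ have the same sign.
Hence $|h(w)-h(w')|<1$.
With $N=0$, this argument also applies to any two points of $W$ with $|p(w)-p(w')|\leq1$.

For a plane, let $G=\{1,\ldots,d\}\setminus\{a,b\}$.
By the last remark, we can assume that $w_G=w'_G$ is an integer vector.
Project the set of the points of $W$ with this value of $x_G$ on the coordinates of the rigid plane.
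The result is an $R$-pseudoplane of this plane, as (P1) and (P2) for the sets $I\cup G$ and $J\cup G$ show.
Hence $h(w)-h(w')$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bound follows from Proposition~\ref{prop:upper}, since $2c^2+2c+1\leq c^4$.
We turn to the lower bound.

\medskip
{\bf Parameters.}
Assume first $c\geq70$.
Let $k$ be the largest integer of the form $2^m-1$ such that $22k+4\leq c$.
Then $k\geq3$ and $k>(c-26)/44$.
Index rows and columns by the non-zero vectors of $\mathbb F_2^m$, and let $A_{ij}\in\{0,1\}$ be the scalar product of $i$ and $j$ modulo $2$.
If $\mathbf 1$ denotes the all-ones matrix, then
$$
A^2=\frac{k+1}{4}(\mathrm{Id}+\mathbf 1),\qquad A^{-1}=\frac{2}{k+1}(2A-\mathbf 1),\qquad|\det A|\geq\left(\frac{\sqrt k}{2}\right)^k.
$$
Take distinct primes $P_1,\ldots,P_k$, and let $t$ be the only positive solution of
\begin{equation}\label{eq:system}
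\prod_jt_j^{A_{ij}}=P_i,\qquad1\leq i\leq k.
\end{equation}
Each $t_j$ is a product of the $P_i$ with exponents $\pm2/(k+1)$, so it is irrational.
For $x\in\Z^k$, the monomial $\prod t_j^{x_j}$ is rational if and only if $x\in A\Z^k$.
By Besicovitch's theorem, the $t_j$ thus generate a field of degree $|\det A|$.
For $c<70$, we simply take $k=0$.

\medskip
{\bf A plane.}
Form the chain of $t_1,\ldots,t_k$, with primes other than the $P_i$.
Adding a new constant joined to the root raises the codimension by $2$.
It raises it by $3$ if this constant is also joined to $\gamma_0$ by an additive edge from $\gamma_0$.
Since $c\geq22k+4$, we reach the codimension $c$ by adding at least one such constant.
By Lemma~\ref{lem:chain}, $t'$ also solves (\ref{eq:system}), so $t'=t$.
The plane is thus rigid.

Up to rational factors and rational summands, family (a) of Lemma~\ref{lem:generic} consists of $1$, the constants, the numbers
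$$
t_j\alpha_{js}\beta_{js}\gamma_j,\qquad\gamma_{j-1}\gamma_j,\qquad\gamma_{j-1}\alpha_{js},\qquad t_j\alpha_{js}\gamma_j,
$$
and the products of $\gamma_0$ by some of the new constants.
Up to rational factors, family (b) consists of $1$, the constants and
$$
t_j\beta_{js}\gamma_j,\qquad\beta_{js}\gamma_j,\qquad\alpha_{j1}\beta_{j1}\alpha_{j2}\beta_{j2}.
$$
In each family, no two numbers have a rational ratio.
Both are thus independent by Besicovitch's theorem, and the plane is totally irrational.

\medskip
{\bf Any dimension.}
Take $\lfloor d/2\rfloor$ copies of this plane, built on disjoint sets of primes.
Put their $c\times2$ matrices side by side, after multiplying each row of each block by a positive integer.
If $d$ is odd, add a last column defined by $M_{id}=iM_{i1}+\nu_i$, with $\nu_i\in\Z$.

Every minor of $M$ is a non-zero polynomial in the multipliers and the $\nu_i$.
Indeed, for a minor without the added column, the Laplace expansion along the blocks gives distinct monomials in the multipliers, whose coefficients are products of non-zero minors of the planes.
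For a minor with this column, the coefficient of each $\nu_i$ which occurs is, up to sign, a minor of the previous kind.
We can thus choose the integers so that $M$ defines a slope.
This slope is rigid by Lemma~\ref{lem:glue}: use the planes of the blocks and, for $d$ odd, the vector $g=\vec e_d-i\vec e_1$ for the $i$-th row.

It lies in no rational hyperplane, because this is true of the first block.
Let $p\in\Q^d$ with $Mp\in\Q^c$.
The row of the vertex $\gamma_0$ shows that $p$ vanishes on the second column of each block.
Now consider the row $i$ of an edge from the root to a constant.
It shows that $p$ vanishes on the first column of each block but the first, and that $p_1=0$ if $d$ is even, or $p_1+ip_d=0$ if $d$ is odd.
There are at least two such rows, so $p=0$.
The slope is thus totally irrational.

Its field contains the constants and the $t_j$ of all the blocks.
By Besicovitch's theorem, its degree is at least $2^{\lfloor d/2\rfloor}$, and at least $(\sqrt k/2)^{k\lfloor d/2\rfloor}$ if $c\geq70$.
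Since $\lfloor d/2\rfloor\geq d/3$, the second bound exceeds $c^{dc/300}$ for $c$ large.
The first one covers the finitely many other values of $c$, with a smaller $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
A linear relation between Grassmann coordinates has degree at most $d$ in $M$.
By Lemma~\ref{lem:isolated}, an isolated solution of such relations has degree at most $(2d+1)^{dc}$.
This is less than $c^{\,\varepsilon dc}$ for $c$ large.
\end{proof}

The last proof encodes algebraic numbers by sums and products, in the spirit of von Staudt's constructions.

\begin{proof}[Proof of Theorem~\ref{th:shadow}]
A shadow of a slope with weak local rules is algebraic by Proposition~\ref{prop:upper}.
Conversely, let $E$ be an algebraic slope.

\medskip
{\bf Planes.}
Assume $d=2$, and let $(A_i,B_i)$ be the rows of $M$.
Choose integers $\mu_i\geq2$ such that the numbers $z_i=B_i/A_i-\mu_i$ and $z_i+A_i$ are all distinct, non-zero, and different from the ratios $B_l/A_l$.
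Let $Z$ be the set of these numbers.
An additive edge $e$ from $z_i$ to $z_i+A_i$ with $\mu_e=\mu_i$ has $v_e=(A_i,B_i)$.
It thus suffices to find a graph with these edges whose plane is rigid.

Let $K=\Q(\xi)$ be a real number field other than $\Q$ which contains the entries of $M$, and let $\chi$ be the minimal polynomial of $\xi$.
Write each element of $Z$ as a rational polynomial in $\xi$ of degree less than that of $\chi$.
Evaluate these polynomials and $\chi$ at $\xi$ by Horner's rule: start from the leading coefficient, then alternately multiply by $\xi$ and add a rational number.
All the numbers met are non-zero, except $\chi(\xi)$.
Let $T$ be the set formed by $\xi$, these non-zero numbers, and all their inverses.

Form the chain of a list $t_1,\ldots,t_k$ which contains each element of $T$ three times, and take one more prime $q$.
Use only odd primes which are unramified in $K$, so that the products of their square roots are linearly independent over $K$.
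Add to the chain:
\begin{itemize}
\item for each $t\in T$, a vertex $t\sqrt q$, joined by a multiplicative edge to each $u_{j1}$ such that $t_j=t$;
\item an additive edge between any two of these vertices whose difference lies in $\Q\sqrt q$;
\item for each $z\in Z$, a vertex $z$, joined to $z\sqrt q$ by a multiplicative edge;
\item the edges $z_i\to z_i+A_i$.
\end{itemize}
The labels are distinct and differ from the ratios $B_l/A_l$, so the remaining $\mu_e$ can be chosen as required.

The edges of the first three kinds have quadratic values.
By (i), $t'_j$ therefore depends only on $t_j$, which defines a map $t\mapsto t'$ on $T$.
This map preserves rational differences, and each vertex $z\in Z$ gets the label $z'$.
By Lemma~\ref{lem:chain}, the map also preserves the rational products of one, two or three elements.
It thus fixes the rational elements of $T$ and commutes with inversion.
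It commutes with the multiplications of Horner's rule too, because $\xi\cdot t\cdot(\xi t)^{-1}=1$.
Hence each number met in Horner's rule is mapped to the same polynomial evaluated at $\xi'$.
The last product in the evaluation of $\chi$ is rational, so it is fixed, which means that $\chi(\xi')=0$.
For $R$ large, this gives $\xi'=\xi$ and then $\tau'=\tau$.
The plane of this graph is thus rigid, and $E$ is one of its shadows.

\medskip
{\bf Any dimension.}
For $b=2,\ldots,d$, apply the planar case to the columns $1$ and $b$ of $M$.
It yields additional rows with two entries.
For each of them, add a row to $M$.
Put a positive integer multiple of these two entries in the columns $1$ and $b$, and integers in the other columns.
Provided that no minor vanishes, the resulting slope is rigid by Lemma~\ref{lem:glue}, and $E$ is one of its shadows.

Each new row ranges over a Zariski dense subset of a hyperplane $H$ of $\R^d$.
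This hyperplane contains the $d-2$ basis vectors other than $\vec e_1$ and $\vec e_b$.
It contains neither these two nor an original row, because the vectors of a graph are pairwise non-collinear.
For the same reason, the hyperplanes of the new rows are pairwise distinct.
Choose the new rows one at a time.
Take each of them outside the hyperplanes of the other new rows, and outside the hyperplanes spanned by $d-1$ vectors among the basis vectors and the earlier rows.
This is possible because $H$ contains only $d-2$ of these vectors, so that it differs from all the hyperplanes to be avoided.
No minor then vanishes.
\end{proof}

\end{document}
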